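\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\SD}{\mathscr D}
\newcommand{\BD}{\mathbf D}
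\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Sol}{\operatorname{Sol}_\kappa}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SHom}{\underline{\operatorname{Hom}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{Hdg}}

\title{The decomposition theorem for Cartier crystals and perverse \'etale $p$-torsion sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\addsec{Introduction}

In 1968 Deligne proved that the derived direct image of the constant sheaf under a smooth projective morphism of complex varieties is the sum of its shifted cohomology sheaves. Soon afterwards he showed that these local systems are semisimple. To allow singular fibres, one has to replace local systems by their intermediate extensions. The outcome is the decomposition theorem of Beilinson, Bernstein, Deligne and Gabber (\cite{BBD}): a proper direct image of an intersection complex is a direct sum of shifted simple perverse sheaves. Their proof uses weights and applies to coefficients of geometric origin. Kashiwara conjectured that semisimplicity of the coefficients is enough. This was proved by Sabbah for local systems on projective manifolds (\cite{Sab}) and by Mochizuki for all semisimple perverse sheaves (\cite{Moc}). An arithmetic approach is due to Drinfeld (\cite{Dri}).

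The statement also makes sense for \'etale $\FF_p$-sheaves over an algebraically closed field $k$ of characteristic $p$. Gabber constructed a perverse $t$-structure for them (\cite{Gab}). Building on Emerton and Kisin (\cite{EK}), Schedlmeier showed that its heart is anti-equivalent to the category of Cartier crystals of Blickle and B\"ockle (\cite{BB}), compatibly with intermediate extensions (\cite{Sch}). Baudin extended this equivalence and proved that it commutes with proper direct images (\cite{Bau}). However, the theory has no Verdier duality and no hard Lefschetz theorem, and the literal analogue of the decomposition theorem is false. For every odd $p$ it fails on an elliptic surface (Example~\ref{igusa}).

In this paper we prove that the analogue of Kashiwara's conjecture does hold for tame coefficients, provided that $p$ is large compared with the geometry and the rank, and that the local monodromy avoids certain resonances.

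Let $D$ be a simple normal crossings divisor on a smooth projective variety $X$ over $k$. Let $L$ be a tame $\FF_p$-local system on $X\setminus D$, and consider an irreducible constituent of $L\otimes k$. Along each component of $D$, the tame inertia group acts on it through some $\mu_l(k)$, by characters $\zeta\mapsto\zeta^{l\alpha}$. The numbers $\alpha\in[0,1)\cap\ZZ_{(p)}$ are the \emph{exponents} of the constituent. A finite set of exponents $\alpha_j$ is \emph{$C$-non-resonant} if, for all integers $t,n_j$ with $|t|+\sum|n_j|\le C$,
\[
 t+\sum n_j\alpha_j\equiv0 \pmod p\qquad\Longrightarrow\qquad t+\sum n_j\alpha_j=0 .
\]
This condition includes the inequality $p>C$. We call $L$ $C$-non-resonant if the set of exponents of each constituent is. For unramified $L$ this just means $p>C$. It also holds if the local monodromies have order dividing $l$ and $p>lC$.

\begin{theoremA}
Let $S$ be a scheme of finite type over $\ZZ$. Let $X$ be a smooth projective $S$-scheme, $D$ a relative simple normal crossings divisor, $f\colon X\to Y$ a morphism to a projective $S$-scheme, and $r\ge1$. Then there is a constant $C$ with the following property.

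Let $s\colon\Spec k\to S$ be a geometric point of characteristic $p>C$. Let $L$ be a semisimple, tame, $C$-non-resonant $\FF_p$-local system on $(X\setminus D)_s$ such that the irreducible constituents of $L\otimes k$ have rank at most $r$. Then $Rf_{s*}\IC(L)$ is a direct sum of shifts of simple perverse $\FF_p$-sheaves. The support of each summand is the image of a connected component of $X_s$.
\end{theoremA}

Taking for $S$ a suitable subscheme of a Hilbert scheme, one covers all morphisms of bounded degree at once. The local system need not come from geometry, and there is no bound on its monodromy group. For example, when $D=\emptyset$ the theorem applies to all semisimple representations $\pi_1(X_s)\to\operatorname{GL}_r(\FF_{p^m})$, for all $m$. In contrast to the classical theorem, no summands of smaller support occur. As consequences we obtain the decomposition theorem for intersection complexes of singular varieties (Corollary~\ref{singular}) and the local and global invariant cycle theorems (Corollary~\ref{cycles}). Example~\ref{igusa} shows that non-resonance cannot be omitted, even in rank one.

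Kashiwara's conjecture was formulated for $D$-modules, and our method gives a result of this kind too. Let $\SD_X$ be the full ring of differential operators in the sense of Grothendieck. No Frobenius structure is assumed in the next theorem.

\begin{theoremB}
Let $f\colon X\to Y$ be a morphism of smooth projective schemes over a scheme $S$ of finite type over $\ZZ$, and let $r\ge1$. There is a constant $C$ with the following property. For every geometric point $s$ of characteristic $p>C$ and every semisimple $\CO$-coherent $\SD_{X_s}$-module $E$ of rank at most $r$, the complex $f_{s+}E$ is a finite direct sum of shifts of simple $\SD_{Y_s}$-modules.
\end{theoremB}

The closest earlier result that we know is the case of Theorem~A in which $L$ is constant and $f$ is birational. In the language of Cartier modules, it follows from Grauert--Riemenschneider vanishing and the comparison of multiplier modules with test modules by Hara (\cite{Har}) and Mehta and Srinivas (\cite{MS}). For a fixed $p$, even this case can fail, by an example of Baudin, Bernasconi and Kawakami (\cite{BBK}). With $p$-adic coefficients there are related results for every $p$: Baudin's vanishing theorem for Witt canonical sheaves (\cite{BauGR}), and the work of Tsuzuki (\cite{Tsu}) and D'Addezio (\cite{DAd}) on unit-root monodromy. These do not give semisimplicity modulo $p$. Semisimplicity of geometric monodromy modulo large primes different from the characteristic is due to Cadoret, Hui and Tamagawa (\cite{CHT}).

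We use Mochizuki's theorem as an input, but Theorem~A is not a specialization of it. The degree of the singular locus of $Rf_*\IC(L)$ usually grows with $p$, since this locus contains the zeros of a Hasse invariant. What stays bounded is the coherent data underlying the corresponding Cartier crystal, together with its connection.

After a review in Section~1, we describe these data in Section~2. In Section~3 we compare them with characteristic zero, where the Cartier operator disappears but the Gauss--Manin connection remains. This yields projectors that commute with the connection. Section~4 is the heart of the proof. There we use the Deligne--Illusie decomposition on a compactification of $X\times_YX$ to produce projectors that commute with the Cartier operator. In Section~5 we pass from the underived direct image to the derived one, and then to perverse sheaves. Our constant $C$ is not effective, and wild ramification is not treated.

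\section*{Notation and conventions}

The field $k$ is algebraically closed of characteristic $p$, and $F$ is the absolute Frobenius. For a vector space $G$ over a field $K\supseteq k$ we put $F^*G=K\otimes_{F,K}G$.

A \emph{pair} $(X,D)$ over $S$ is a smooth projective $S$-scheme with a relative simple normal crossings divisor, possibly empty. A morphism of pairs $h\colon(X,D)\to(W,D_W)$ is a morphism with $h^{-1}(D_W)\subseteq D$. For a local system $L$ on a smooth dense open subset $j\colon U\to X$ of dimension $n$, we write $\IC(L)=j_{!*}(L[n])$.

Once a geometric point $s$ is fixed, we drop it from the notation. The bound implicit in ``$i\gg0$'' may depend on $s$ and on the sheaves under discussion. The constant $C$ never does.

\section{Review of Cartier crystals and logarithmic connections}

\subsection{Cartier crystals and Cartier sequences}

A coherent Cartier module is a coherent sheaf $M$ with a map $\kappa\colon F_*M\to M$. Cartier crystals form the quotient category by the modules on which $\kappa$ is nilpotent. We need the following facts about varieties over $k$.

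\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] \emph{(\cite{BB})} Cartier crystals have finite length. For a coherent Cartier module $M$, the images $\kappa^e(M)$ stabilize, and the subcrystals of $M$ correspond bijectively to the submodules $N$ with $\kappa(N)=N$.
\item[(b)] \emph{(\cite{Sch}, \cite{Bau})} There is an anti-equivalence $\Sol$ from the bounded derived category of Cartier crystals to $D^b_c(X,\FF_p)$. It takes Cartier crystals to perverse sheaves, and it commutes with open restriction and proper direct images. For a local system $L$ on a smooth variety of dimension $n$, it takes $\omega\otimes_{\FF_p}L^\vee$ to $L[n]$.
\end{enumerate}
\end{theorem}

To treat Cartier crystals and $\SD$-modules together, we separate the source of $\kappa$ from its target.

\begin{definition}
A \emph{Cartier sequence} $M$ consists of coherent sheaves $M_i$, given for $i\gg0$, and maps $\kappa\colon F_*M_i\to M_{i+1}$. It is \emph{pure} if these maps are surjective for $i\gg0$.
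\end{definition}

A subsheaf $N_{i_0}\subseteq M_{i_0}$ \emph{generates} a pure subsequence by the rule $N_{i+1}=\kappa(N_i)$. If $M$ is periodic with period $m$, then $\bigoplus_{i\in\ZZ/m}M_i$ is a Cartier module. The following argument goes back to Keeler (\cite{Kee}) and Schwede (\cite{Schw}).

\begin{lemma}\label{regularity}
Let $Y$ be projective of dimension $c$, and let $\CO(1)$ be ample and globally generated. If $N$ is a pure Cartier sequence on $Y$, then $N_i(c+1)$ is globally generated for $i\gg0$.
\end{lemma}

\begin{proof}
For a suitable $i_0$, each $N_{i_0+e}$ is a quotient of $F^e_*N_{i_0}$. For $1\le j\le c$ and $e\gg0$, Serre vanishing gives
\[
 H^j\bigl(Y,(F^e_*N_{i_0})(c+1-j)\bigr)=H^j\bigl(Y,N_{i_0}(p^e(c+1-j))\bigr)=0 .
\]
So $(F^e_*N_{i_0})(c+1)$ is $0$-regular, hence globally generated.
\end{proof}

\subsection{Logarithmic connections}

\begin{theorem}[\cite{Moc}]\label{mochizuki}
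Over $\CC$ the following hold.
\begin{enumerate}
\item[(a)] The direct image of a semisimple perverse $\CC$-sheaf under a morphism of projective varieties is a direct sum of shifted simple perverse sheaves. For smooth varieties, the same therefore holds for regular holonomic $\SD$-modules.
\item[(b)] The pull-back of a semisimple local system under a morphism of smooth quasi-projective varieties is semisimple.
\end{enumerate}
\end{theorem}

Let $(X,D)$ be a pair of dimension $n$ over any algebraically closed field. Let $E$ be a vector bundle with an integrable logarithmic connection whose residues are diagonalizable. We define the subcomplex
\[
 \Omega^\bullet(E)\subseteq\Omega_X^\bullet(\log D)\otimes E
\]
of those forms whose residue along each component of $D$ takes values in the image of the residue of $\nabla$. Thus a residue eigenvector may have a logarithmic pole exactly along the components where its eigenvalue is non-zero. There is a relative version over any base over which $(X,D)$ is a pair.

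\begin{lemma}\label{logIC}
Suppose that the field is $\CC$. Assume that no eigenvalue of a residue, and no difference of two eigenvalues of the same residue, is a non-zero integer. Let $L$ be the local system of horizontal sections on $j\colon X\setminus D\to X$, and let $\mathcal I$ be the minimal extension of the $\SD$-module $j^*E$.

Then $\IC(L)=j_*L[n]$, and $\Omega^\bullet(E)$ is a subcomplex of $\Omega_X^\bullet\otimes\mathcal I$. Analytically, both complexes resolve $j_*L$. Over a smooth base over which $(X,D)$ is a pair, the two relative complexes both compute the direct images of $j_*L$ with their Gauss--Manin connections.
\end{lemma}

\begin{proof}
By \cite[II.5]{Del}, $E$ is locally a direct sum of external products of one-variable connections $(\CO,d+\lambda\dlog x)$. By assumption $\lambda=0$ or $\lambda\notin\ZZ$. In the first case both complexes are the usual de Rham complex. In the second case $\mathcal I=\CO[1/x]$, and both complexes are acyclic at the origin. All claims follow by taking external products.
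\end{proof}

\section{$F$-divided bundles on root stacks}

\subsection{Exponents and boundedness}

Let $(X,D)$ be a pair of dimension $n$ over $k$, with a very ample $\CO(1)$. For $l$ prime to $p$, let $\pi\colon\CX\to X$ be the stack of $l$-th roots of the components $D_b$ of $D$. Locally it is the quotient of the Kummer cover $z_b^l=x_b$ by a product of copies of $\mu_l$. It is smooth and proper, and $\pi_*$ is exact on quasi-coherent sheaves. A morphism of pairs induces a morphism of root stacks. The integer $l$ is arbitrary throughout.

An \emph{$F$-divided bundle} $\CE$ on $\CX$ is a sequence of vector bundles $\CE_i$, $i\ge0$, with isomorphisms $F^*\CE_{i+1}\cong\CE_i$. As a Frobenius pull-back, each $\CE_i$ has a canonical connection. Locally it has a horizontal frame of eigenvectors $v$. For each $v$ there are unique $\alpha_b\in[0,1)\cap\frac1l\ZZ$ such that $x^\alpha v$ is invariant. These are the \emph{exponents} of $\CE_i$. The sections $x^\alpha v$ form a frame of $E_i=\pi_*\CE_i$, and
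\[
 \nabla(x^\alpha v)=\sum_b\alpha_b\dlog x_b\otimes x^\alpha v .
\]
So $E_i$ has a logarithmic connection with diagonalizable residues, whose eigenvalues are the exponents modulo $p$. Taking invariants on the Kummer cover, we find
\begin{equation}\label{coarse}
 \pi_*(\Omega^\bullet_\CX\otimes\CE_i)=\Omega^\bullet(E_i)
\end{equation}
provided that no non-zero exponent is divisible by $p$. Without any such assumption, $\pi_*(\Omega^a_\CX\otimes\CE_i)$ and $\pi_*(\Omega^{n-a}_\CX\otimes\CE_i^\vee)$ pair perfectly into $\omega_X$. In particular, Serre duality holds on $\CX$.

The Cartier operator of $\CX$ and the projection formula turn
\[
 J(\CE)_i=\pi_*(\omega_\CX\otimes\CE_i)
\]
into a pure Cartier sequence on $X$.

\begin{definition}
We call $\CE$ \emph{$C$-non-resonant} if, for every $i$, the set of exponents of $\CE_i$ is $C$-non-resonant. For connected $X$, we call $\CE$ \emph{stable} if, for $i\gg0$, the bundle $\CE_i$ has no saturated subsheaf of degree zero other than $0$ and $\CE_i$.
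\end{definition}

\begin{example}\label{localsystem}
Let $X$ be connected and let $L$ be a simple tame $\FF_p$-local system on $X\setminus D$. Write $\End(L)=\FF_q$ with $q=p^m$. By Abhyankar's lemma, $L$ extends to a root stack $\CX$. Choose embeddings $\iota_i\colon\FF_q\to k$ with $\iota_{i+1}^p=\iota_i$, and put $\CE_i=L^\vee\otimes_{\FF_q,\iota_i}\CO_\CX$. This is an $F$-divided bundle of period $m$, and
\[
 \bigoplus_{i\in\ZZ/m}\CE_i=L^\vee\otimes_{\FF_p}\CO_\CX .
\]
The ranks and exponents of the $\CE_i$ are those of the constituents of $L\otimes k$, up to replacing each non-zero $\alpha$ by $1-\alpha$. This replacement changes $C$ by at most a factor of two.

The bundle $\CE$ is stable. To see this, pull a saturated subsheaf of degree zero back to the connected Galois cover that trivializes $L$. Its Pl\"ucker coordinates are sections of a line bundle of degree zero, so their ratios are constant. Hence the subsheaf comes from a subrepresentation of the irreducible representation $L^\vee\otimes_{\FF_q,\iota_i}k$.
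\end{example}

\begin{example}\label{stratified}
For $D=\emptyset$, the $F$-divided bundles are the $\CO$-coherent $\SD_X$-modules (\cite[Theorem 1.3]{Gie}). The simple ones are stable by a result of Esnault and Mehta (\cite[Proposition 2.3]{EM}).
\end{example}

\begin{lemma}\label{bounded}
Let $(X,D)$ be a pair over a scheme $S$ of finite type over $\ZZ$, and let $r\ge1$. There is a bounded family of bundles on the geometric fibres of $X$ with the following property. For every $F$-divided bundle $\CE$ of rank at most $r$ on a root stack of a fibre, it contains $\pi_*\CE_i$ for $i\gg0$.
\end{lemma}

\begin{proof}
Put $J=J(\CE^\vee)_i=\SHom(\pi_*\CE_i,\omega_X)$ and $J'=J(\CE)_i$. By Lemma~\ref{regularity}, $J(n+1)$ and $J'(n+1)$ are globally generated for $i\gg0$. Moreover,
\[
 J\subseteq\omega_X(D)\otimes\pi_*\CE_i^\vee=\SHom(J',\omega_X^2(D)).
\]
Evaluation on sections of $J'(n+1)$ that form a generic basis embeds $J(n+1)$ into $\omega_X^2(D)(2n+2)^{\oplus r}$. The globally generated subsheaves of this fixed bundle form a bounded family.
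\end{proof}

\subsection{The Deligne--Illusie decomposition}

Let $\Lambda$ be a flat $\ZZ/p^2$-algebra with a lift $\sigma$ of Frobenius, such that $K=\Lambda/p$ is a field. Let $\CT$ be a root stack of a pair over $K$ of dimension less than $p/2$, and fix a lift of the pair to $\Lambda$. For a bundle $\CF$ on $\CT$ we write
\[
 H^t_\Hdg(\CT,\CF)=\bigoplus_aH^{t-a}(\CT,\Omega^a_{\CT/K}\otimes\CF),
\]
graded by $a$.

\begin{proposition}[\cite{DI}]\label{DI}
There are isomorphisms
\[
 \delta\colon F^*H^t_\Hdg(\CT,\CF)\xrightarrow{\ \sim\ }H^t_\dR(\CT/K,F^*\CF)
\]
which split the conjugate filtration and induce the inverse Cartier isomorphism on its graded pieces. They are natural in $\CF$ and compatible with cup products. They are also compatible with morphisms of lifts, over homomorphisms of the base rings that respect $\sigma$.
\end{proposition}

\begin{proof}
The construction of \cite{DI} is \'etale local, so it applies to $\CT$; see also \cite{Sat}. We recall it to explain the compatibilities. Choose local lifts $F_\lambda$ of the absolute Frobenius over $\sigma$. The \v Cech cocycle $(F_\lambda^*/p,(F_\mu^*-F_\lambda^*)/p)$ defines a map $\delta^1\colon\Omega^1[-1]\to F_*\Omega^\bullet$ in the derived category. For a morphism $u$ of lifts, the derivations $(u^*F_\lambda^*-F_\lambda'^*u^*)/p$ give a homotopy between the two resulting cocycles. So $\delta^1$ is functorial.

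Since $F_*\Omega^\bullet$ is graded commutative, the $a$-th cup power of $\delta^1$ factors uniquely through a map $\delta^a\colon\Omega^a[-a]\to F_*\Omega^\bullet$ for $a<p$. The maps $\delta^a$ are therefore functorial and multiplicative. They induce the inverse Cartier operator on cohomology sheaves. Now tensor with $\CF$ and take hypercohomology.
\end{proof}

The next dimension count is familiar from the theory of Fontaine modules (\cite{Fal}, \cite{OV}).

\begin{corollary}\label{degeneration}
Let $\CF$ be an $F$-divided bundle on $\CT$. Then $\dim H^t_\Hdg(\CT,\CF_i)$ is non-increasing in $i$, and the Hodge spectral sequence of $\CF_i$ degenerates at $E_1$ for $i\gg0$.
\end{corollary}

\begin{proof}
We have
\[
 \dim H^t_\Hdg(\CT,\CF_{i+1})=\dim H^t_\dR(\CT/K,\CF_i)\le\dim H^t_\Hdg(\CT,\CF_i).
\]
So equality holds for $i\gg0$.
\end{proof}

\section{From the Cartier operator to the Gauss--Manin connection}

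\subsection{The setting}\label{setting}

A \emph{family} consists of a scheme $S$ of finite type over $\ZZ$, a morphism of pairs $h\colon(X,D)\to(W,D_W)$ over $S$, a morphism $f\colon X\to Y$ to a projective $S$-scheme, and an integer $r$. We assume that $W$ has geometrically connected fibres. A \emph{$C$-admissible bundle} is an $F$-divided bundle $\CE=h^*\CV$ over a geometric point of $S$, where $\CV$ is a stable, $C$-non-resonant $F$-divided bundle of rank at most $r$ on a root stack of $W$. We are mainly interested in $h=\id$, but general $h$ is needed for an induction.

Our assertions have the form ``there is a $C$ such that every $C$-admissible bundle has a certain property''. By Noetherian induction, in proving one we may assume that $S$ is integral, and we may replace $S$ by any integral scheme of finite type dominating it. If $S$ has positive characteristic, there are no $C$-admissible bundles for large $C$. Otherwise we use resolution of singularities on the geometric generic fibre and spread out. Treating the components of $X$ separately and replacing $Y$ by $f(X)$, we arrive at the following situation. It is assumed until the end of Section~4.

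\begin{enumerate}
\item[(1)] $S$ is smooth over $\ZZ$. The schemes $X$ and $Y$ have geometrically integral fibres, of dimensions $n$ and $c$, and $f$ is surjective. We put $d=n-c$ and take $C>4n$.
\item[(2)] There is a finite surjection $\nu\colon Y\to\PP^c_S$, and we put $\CO_Y(1)=\nu^*\CO(1)$. There is an open subset $Y^\circ\subseteq Y$ with non-empty fibres, on which $\nu$ is \'etale and over which $(X,D)$ restricts to a pair $(X^\circ,D^\circ)$.
\item[(3)] There is a pair $(Z,D_Z)$ over $S$ containing $(X^\circ,D^\circ)\times_{Y^\circ}(X^\circ,D^\circ)$ as a fibrewise dense open subset. The projections extend to morphisms of pairs $q_1,q_2\colon Z\to X$.
\item[(4)] All components of $D_W$, $D$ and $D_Z$ have geometrically connected fibres.
\end{enumerate}

Fix an admissible bundle $\CE$ and put $\CQ=q_1^*\CE\otimes q_2^*\CE^\vee$, a bundle on the root stack $\CZ$ of $Z$. Our object of study is the Cartier sequence
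\[
 M_i=f_*J(\CE)_i
\]
of torsion-free sheaves on $Y$.

Let $K=k(Y)$ and $\omega_K=\Omega^c_{K/k}$. By (1), the point $s$ lifts to $W_2(k)$, and hence all our pairs lift. The local ring of the lifted $Y$ at its generic point has a Frobenius lift by (2). So Proposition~\ref{DI} applies compatibly to $\CZ$ over $k$, and to $\CX_K$ and $\CZ_K=\CX_K\times_K\CX_K$ over $K$. Put
\[
 H_i=H^d_\dR(\CX_K/K,\CE_i),\qquad \Gr_i=H^d_\Hdg(\CX_K,\CE_i),\qquad G_i=\Gr_i^d .
\]
For $i\gg0$, Corollary~\ref{degeneration} identifies $\Gr_i$ with the graded space of the Hodge filtration on $H_i$. Then $G_i=\Fil^dH_i$ is the last step of that filtration.

The generic stalk of $M_i$ is $\omega_K\otimes G_i$. For a subsheaf $N\subseteq M_i$, let $\overline N\subseteq G_i$ be the subspace such that $\omega_K\otimes\overline N$ is the generic stalk of $N$. Let $\langle\overline N\rangle\subseteq H_i$ be the smallest $K$-subspace containing $\overline N$ that is stable under the Gauss--Manin connection.

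Restriction to $\CZ_K$, the K\"unneth formula and Poincar\'e duality give a map
\begin{equation}\label{correspondence}
 H^{2d}_\dR(\CZ/k,\CQ_i)\longrightarrow H_i\otimes_KH^d_\dR(\CX_K/K,\CE_i^\vee)=\End_K(H_i).
\end{equation}
We denote its image by $A_i$. It is a finite-dimensional $k$-vector space. Its elements are horizontal, because they come from absolute de Rham classes.

\subsection{The Cartier operator at the generic point}

The relative Cartier operator defines the edge map
\[
 \rho\colon H_i\longrightarrow H^0\bigl(\CX_K,\CH^d(\Omega^\bullet_{\CX_K/K}\otimes\CE_i)\bigr)=F^*G_{i+1}
\]
of the conjugate spectral sequence. It is horizontal for the canonical connection on the target. Indeed, in relative coordinates $z$ the sheaf $\CH^d$ is generated by the forms $z^{p-1}dz\otimes F^*v$, and the coordinate derivations of the base kill these forms. If $\pr\colon\Gr_{i+1}\to G_{i+1}$ is the projection, Proposition~\ref{DI} gives
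\begin{equation}\label{rhodelta}
 \rho\circ\delta=F^*\pr .
\end{equation}
In particular, $\rho$ is surjective.

Let $\kappa_K$ be the Cartier operator on $\omega_K$. By transitivity of Cartier operators, the generic stalk of $\kappa\colon F_*M_i\to M_{i+1}$ is the restriction of the additive map
\[
 \tilde\kappa=(\kappa_K\otimes\id)\circ(\id\otimes\rho)\colon\ \omega_K\otimes H_i\longrightarrow\omega_K\otimes G_{i+1}.
\]
Let $t_1,\dots,t_c$ be the coordinates of a standard chart of $\PP^c$. The derivations $\partial_j=\partial/\partial t_j$ act on $\omega_K\otimes H_i$ from the right, by $(dt\otimes x)\partial_j=-dt\otimes\nabla_{\partial_j}x$.

\begin{lemma}\label{generic}
The map $\tilde\kappa$ kills $(\omega_K\otimes H_i)\partial_j$ for every $j$. For a subsheaf $N\subseteq M_i$ we have
\[
 F^*\overline{\kappa(N)}=\rho\langle\overline N\rangle .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\rho$ is horizontal and $\kappa_K$ kills exact forms. Modulo the images of the $\partial_j$, every element of $\omega_K\otimes\langle\overline N\rangle$ is congruent to an element of $\omega_K\otimes\overline N$. So these two spaces have the same image under $\tilde\kappa$. By Cartier descent, the horizontal subspace $\rho\langle\overline N\rangle$ equals $F^*G'$ for some $G'\subseteq G_{i+1}$. As $\kappa_K$ is surjective, the common image is $\omega_K\otimes G'$.
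\end{proof}

\subsection{Comparison with characteristic zero}

\begin{proposition}\label{transfer}
There is a constant $C$ such that the following hold for every $C$-admissible bundle, all $i\gg0$, and every subsheaf $N\subseteq M_i$ for which $N(c+1)$ is globally generated.
\begin{enumerate}
\item[(a)] $A_i$ is a semisimple $k$-subalgebra of $\End_K(H_i)$.
\item[(b)] $\langle\overline N\rangle=aH_i$ for some $a\in A_i$.
\item[(c)] $\kappa(N^{\mathrm{sat}})=\kappa(N)$, where $N^{\mathrm{sat}}$ is the saturation of $N$ in $M_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a parameter space.} To $(s,\CV,i,N)$ we attach the tuple consisting of
\begin{itemize}
\item the point $s$;
\item the logarithmic connections $V=\pi_*\CV_i$, $E=\pi_*\CE_i$, $E'=\pi_*\CE_i^\vee$ and $Q=\pi_*\CQ_i$;
\item the natural horizontal maps $h^*V\to E$, $E\otimes E'\to\CO_X$ and $q_1^*E\otimes q_2^*E'\to Q$;
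\item sections of $\omega_X(D)\otimes E\otimes f^*\CO(c+1)$ that generate $N(c+1)$.
\end{itemize}
For $i\gg0$ the four bundles lie in bounded families, by Lemma~\ref{bounded}. So a bounded number of sections suffices. Integrable logarithmic connections, homomorphisms and sections on a bounded family are parametrized by schemes of finite type. Hence all these tuples occur as geometric fibres of one tuple over a scheme $T$ of finite type over $S$.

Every exponent of $\CV_i$, $\CE_i$, $\CE_i^\vee$ or $\CQ_i$ is an integral combination of $1$ and the exponents of $\CV_i$. The coefficients are bounded in terms of the multiplicities of the pulled-back boundary divisors. So for each integer $t$ and all sufficiently large $C$, any two such exponents $\beta,\beta'$ satisfy
\begin{equation}\label{NR}
 \beta\equiv t\ \Longrightarrow\ \beta=t,\qquad \beta-\beta'\equiv t\ \Longrightarrow\ \beta-\beta'=t,
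\end{equation}
where the congruences are modulo $p$. The case $t=0$ shows that \eqref{coarse} and its relative version hold for large $C$. Thus $M_i$, $H_i$ and the map \eqref{correspondence} can be computed from the tuple.

Let $\Sigma_C\subseteq T$ be the set of points underlying $C$-admissible tuples for which (a), (b) or (c) fails. Suppose that all $\Sigma_C$ are non-empty. Their closures decrease and hence stabilize. Let $T'$ be an irreducible component of the limit, so that every $\Sigma_C\cap T'$ is dense in $T'$. The generic point of $T'$ has characteristic zero, because the points of $\Sigma_C$ have characteristic greater than $C$. Embed its residue field into $\CC$. In Steps 2 and 3 we work with the resulting complex tuple. It has every constructible property that is shared by the points of $\Sigma_C$ for some $C$.

\emph{Step 2: the complex tuple is semisimple.} By the last remark, its residues are diagonalizable, and its sections lie in $\Omega^n(E)\otimes f^*\CO(c+1)$. Away from the boundary we have $E=h^*V$, $E'=E^\vee$ and $Q=q_1^*E\otimes q_2^*E'$. Over $Y^\circ$, the relative complexes of $E$ and $E'$ are dual, and that of $Q$ is their external product.

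Suppose that an eigenvalue of a residue, or a difference of two eigenvalues, were a non-zero integer $t$. The same would hold modulo $p$ at some point of $\Sigma_C$, for arbitrarily large $C$. This contradicts \eqref{NR}, since exponents lie in $[0,1)$. So Lemma~\ref{logIC} applies to all four connections.

We claim that the local system of $V$ is irreducible. If not, then by regularity $V$ has a saturated horizontal subsheaf $V'\ne0,V$. Spread it out so that it stays saturated and has constant degree $t$, and specialize it to a point of $\Sigma_C$. There it determines a saturated horizontal subsheaf $\CV'\subseteq\CV_i$ with $\pi_*\CV'=V'$. The local frames of Section~2.1 give
\[
 \deg\CV'=t+\sum_b\deg(D_{W,b})\sum_\alpha\alpha ,
\]
where $\alpha$ runs through the exponents of $\CV'$ along the component $D_{W,b}$. These are among the exponents of $\CV_i$. By Cartier descent, $\CV'$ is a Frobenius pull-back, so $\deg\CV'\in p\ZZ_{(p)}$. For large $C$, non-resonance forces $\deg\CV'=0$. This contradicts stability and proves the claim.

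Tensor products of semisimple complex representations are semisimple. So by Theorem~\ref{mochizuki}(b), the local systems $L_E$ and $L_Q$ of $E$ and $Q$ are semisimple.

\emph{Step 3: conclusions over $\CC$.} We write $K$, $H$, $A$, $M$ and $N$ for the objects attached to the complex tuple. By Lemma~\ref{logIC}, $H$ is the generic fibre of the connection associated with the local system $R^df_*(j_*L_E)$ on $Y^\circ$. This local system is semisimple by Theorem~\ref{mochizuki}(a). The same theorem, applied to $g=fq_1$, shows that
\[
 H^{2d}(Z,j_*L_Q)\longrightarrow H^0\bigl(Y^\circ,R^{2d}g_*(j_*L_Q)\bigr)
\]
is surjective; this is the usual deduction of the global invariant cycle theorem. By the K\"unneth formula, $A$ is therefore the full endomorphism algebra of $R^df_*(j_*L_E)|_{Y^\circ}$. We obtain:
\begin{enumerate}
\item[(a$'$)] $A$ is a product of matrix algebras.
\item[(b$'$)] $\langle\overline N\rangle=aH$ for some $a\in A$.
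\end{enumerate}

Now fix a standard chart of $\PP^c$, with Weyl algebra $\mathsf D=\CC[t]\langle\partial\rangle$. Choose generators $m_1,\dots,m_v$ of the $\CC[t]$-module of sections of $\nu_*N^{\mathrm{sat}}$ over the chart. Choose $0\ne u\in\CC[t]$ with $um_j\in N$ for all $j$. We claim:
\begin{enumerate}
\item[(c$'$)] There are $\Delta_j\in\mathsf D$ with $m_j=(um_j)\Delta_j$ in $\omega_K\otimes H$.
\end{enumerate}
Let $\mathcal I$ be the minimal extension of $E$. By Theorem~\ref{mochizuki}(a), the sections of $\CH^0(\nu f)_+(\omega_X\otimes\mathcal I)$ over the chart form a semisimple right $\mathsf D$-module. By Lemma~\ref{logIC}, its generic stalk is $\omega_K\otimes H$. Since $\Omega^n(E)\subseteq\omega_X\otimes\mathcal I$, the element $m_j$ lies in its image. So $m_j\mathsf D\subseteq\omega_K\otimes H$ is semisimple, and its submodule $(um_j)\mathsf D$ has a complement. This complement is generated by an element killed by $u$. It lies in a $K$-vector space, so it is zero. This proves (c$'$).

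\emph{Step 4: specialization.} Choose matrix units for $A$ and classes on $Z$ lifting them. Choose finitely many iterated derivatives of generators of $\overline N$ that span $aH$. These data, the identities between them, and the identities (c$'$) for all $c+1$ charts are defined over a finitely generated ring $\Lambda\subseteq\CC$ with $\Spec\Lambda\to T'$ dominant.

We localize $\Lambda$ and use generic flatness. Then the complexes $\Omega^\bullet(\cdot)$, the sheaf $M$ and the hypercohomology of $\Omega^\bullet(Q)$ commute with base change. So do the relative de Rham cohomology sheaves, over an open subset of $Y^\circ$ with non-empty fibres. We may also assume that, on each chart, the quotient of $M$ by the span of the $m_j$ has torsion-free fibres.

The image of $\Spec\Lambda$ contains a point of $\Sigma_C$ for arbitrarily large $C$. The corresponding geometric point lifts to $\Lambda$. At this point, $A_i$ is spanned by the specialized matrix units. It is thus a quotient of a product of matrix algebras, which gives (a). The subspace $aH_i$ is horizontal, contains $\overline N$, and is spanned by derivatives of elements of $\overline N$. This gives (b).

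Finally, the $m_j$ generate $N^{\mathrm{sat}}$ on their chart. For $w\in k[t]$ we have $\Delta_jw\equiv\Delta_j(w)$ modulo the left ideal generated by $\partial_1,\dots,\partial_c$. Hence (c$'$) and Lemma~\ref{generic} give
\[
 \kappa(wm_j)=\tilde\kappa\bigl((um_j)\Delta_jw\bigr)=\kappa\bigl(\Delta_j(w)\,um_j\bigr)\in\kappa(N).
\]
So (c) holds as well. This contradicts the definition of $\Sigma_C$.
\end{proof}

\section{Semisimplicity of the direct image}

We fix $C$ as in Proposition~\ref{transfer} and a $C$-admissible bundle $\CE$. By Lemma~\ref{regularity}, the proposition applies to $N_i$ for every pure subsequence $N\subseteq M$ and all $i\gg0$. The projectors in $A_i$ respect the connection, but in general they respect neither $G_i$ nor $\rho$. We now correct this.

\subsection{Two algebras of correspondences}

Let $B_i\subseteq\End_K(\Gr_i)$ be the image of $H^{2d}_\Hdg(\CZ,\CQ_i)$ under the analogue of \eqref{correspondence}. It is a graded $k$-vector space. Its part $B_i^j$ is the image of $H^{d-j}(\CZ,\Omega^{d+j}\otimes\CQ_i)$ and raises degrees by $j$. We filter $A_i$ by
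\[
 \Fil^jA_i=\{a\in A_i: a\Fil^tH_i\subseteq\Fil^{t+j}H_i\text{ for all }t\},
\]
so that $\gr A_i\subseteq\End_K(\Gr_i)$.

\begin{lemma}\label{algebras}
For $i\gg0$, the space $B_i$ is a semisimple algebra and equals $\gr A_i$. Moreover,
\[
 \theta\colon B_{i+1}\longrightarrow A_i,\qquad b\longmapsto\delta\circ F^*b\circ\delta^{-1},
\]
is a $p$-linear isomorphism of rings.
\end{lemma}

\begin{proof}
By Proposition~\ref{DI}, $\delta$ commutes with restriction from $\CZ$ to $\CZ_K$ and with the K\"unneth isomorphism. It also respects the duality pairings, up to a sign depending only on $d$. This is because it is multiplicative and the Cartier operator on top forms is compatible with the trace. Since $k$ is perfect, every class in $H^{2d}_\dR(\CZ/k,\CQ_i)$ is $\delta(1\otimes\xi)$ for some class $\xi$ in Hodge cohomology. Hence $\theta$ maps $B_{i+1}$ bijectively onto $A_i$. It respects composition, so $B_{i+1}$ is a semisimple algebra by Proposition~\ref{transfer}(a).

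For $i\gg0$ the Hodge spectral sequence of $\CQ_i$ degenerates. So every class in $H^{d-j}(\CZ,\Omega^{d+j}\otimes\CQ_i)$ lifts to $\Fil^{d+j}H^{2d}_\dR(\CZ/k,\CQ_i)$. Therefore $B_i\subseteq\gr A_i$, and
\[
 \dim_kB_i\le\dim_kA_i=\dim_kB_{i+1}.
\]
These dimensions are bounded by Corollary~\ref{degeneration}. So equality holds for $i\gg0$.
\end{proof}

Write $b^0$ for the component of degree zero of $b\in B_{i+1}^{\le0}$. Since $G_{i+1}$ is the top degree of $\Gr_{i+1}$, we have $\pr\circ b=b^0\circ\pr$. With \eqref{rhodelta} this gives
\begin{equation}\label{intertwine}
 \rho\circ\theta(b)=F^*(b^0)\circ\rho\qquad\text{for }b\in B_{i+1}^{\le0}.
\end{equation}

\begin{lemma}\label{ideals}
Let $A$ be a finite-dimensional algebra with a finite decreasing multiplicative filtration such that $\gr A$ is semisimple. Then every idempotent of $\gr^0A$ lifts to an idempotent of $\Fil^0A$, and every right ideal $I$ of $A$ is generated by an idempotent of $\Fil^0A$.
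\end{lemma}

\begin{proof}
Let $x\in\Fil^0A$ have an idempotent symbol. Then $x^2-x\in\Fil^1A$ is nilpotent. So some polynomial in $x$ without constant term is an idempotent with the same symbol.

The graded right ideal $\gr I$ has an idempotent generator. Its component $\varepsilon$ of degree zero lies in $\gr I$ and is again a left identity for $\gr I$. Lift $\varepsilon$ to an idempotent $e\in I\cap\Fil^0A$ as above. Then $eA\subseteq I$ and $\gr(eA)\supseteq\varepsilon\gr A=\gr I$. Hence $eA=I$.
\end{proof}

We will apply this to $A_i$, and to $B_{i+1}$ with the filtration by the subspaces $B_{i+1}^{\le-j}$.

\subsection{Construction of complements}

Let $P\subseteq M$ be a pure subsequence.

\begin{lemma}\label{conjugate}
For $i\gg0$ there is an idempotent $e\in B_{i+1}^{\le0}$ such that
\[
 \langle\overline P_i\rangle=\theta(e)H_i\qquad\text{and}\qquad\overline P_{i+1}=e^0G_{i+1}.
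\]
\end{lemma}

\begin{proof}
By Proposition~\ref{transfer}(b) we have $\langle\overline P_i\rangle=aH_i$ with $a\in A_i$. Let $e\in B_{i+1}^{\le0}$ be an idempotent generator of the right ideal $\theta^{-1}(aA_i)$. Then the first equality holds. Lemma~\ref{generic}, equation \eqref{intertwine} and the surjectivity of $\rho$ give
\[
 F^*\overline P_{i+1}=\rho\theta(e)H_i=F^*(e^0G_{i+1}).\qedhere
\]
\end{proof}

Let $R_i\subseteq\End_K(\overline P_i)$ be the algebra of restrictions of those elements of $B_i^0$ that preserve $\overline P_i$.

\begin{lemma}\label{hodge}
Let $i\gg0$ and let $a\in A_i$ be an idempotent with image $\langle\overline P_i\rangle$. Then $aA_ia$ preserves $\overline P_i$, and restriction is an isomorphism $aA_ia\to R_i$.
\end{lemma}

\begin{proof}
The algebra $aA_ia$ acts faithfully on $\langle\overline P_i\rangle$. Its image consists of the restrictions of all elements of $A_i$ that preserve this subspace. So the claim does not depend on the choice of $a$, and by Lemma~\ref{ideals} we may assume $a\in\Fil^0A_i$.

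By Lemma~\ref{conjugate}, $\overline P_i=\varepsilon G_i$ for an idempotent $\varepsilon\in B_i^0$. Lift it to an idempotent $a'\in\Fil^0A_i$. Then $a'H_i$ is horizontal and meets $G_i$ in $\overline P_i$. It follows that
\begin{equation}\label{intersection}
 \langle\overline P_i\rangle\cap G_i=\overline P_i .
\end{equation}

An element of $aA_ia$ that kills $\overline P_i$ is zero, because its kernel is horizontal and so contains $aH_i$. Elements of $\Fil^1A_i$ kill $G_i$, so $\Fil^1(aA_ia)=0$. Now $\gr(aA_ia)=\eta B_i\eta$, where $\eta$ is the symbol of $a$. This algebra is semisimple and has no terms of positive degree. Its terms of negative degree thus form a nilpotent ideal, and they vanish.

Hence $aA_ia\subseteq\Fil^0A_i$. By \eqref{intersection} it preserves $\overline P_i$, and it injects into $R_i$. Conversely, let $b\in B_i^0$ preserve $\overline P_i$, and let $x\in\Fil^0A_i$ lift $b$. Then $axa$ agrees with $b$ on $\overline P_i$.
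\end{proof}

We let $R_i$ act on $\omega_K\otimes\overline P_i$ through the second factor.

\begin{proposition}\label{tau}
For $i\gg0$ there is a unique map $\tau\colon R_i\to R_{i+1}$ such that
\[
 \kappa\circ u=\tau(u)\circ\kappa\quad\text{on }\omega_K\otimes\overline P_i
\]
for all $u\in R_i$. It is a $p^{-1}$-linear ring homomorphism.
\end{proposition}

\begin{proof}
Write $B=B_{i+1}$, take $e$ as in Lemma~\ref{conjugate}, and put $\varepsilon=e^0$. The element $v=e\varepsilon+(1-e)(1-\varepsilon)$ lies in the group $1+B^{<0}$ and satisfies $ev=v\varepsilon$. So $eBe=v(\varepsilon B\varepsilon)v^{-1}$. Since $\overline P_{i+1}=\varepsilon G_{i+1}$, restriction maps $\varepsilon B^0\varepsilon$ onto $R_{i+1}$. Lemma~\ref{hodge} with $a=\theta(e)$ now gives
\[
 \dim R_i=\dim eBe=\dim\varepsilon B\varepsilon\ \ge\ \dim\varepsilon B^0\varepsilon\ \ge\ \dim R_{i+1}.
\]
For $i\gg0$ both inequalities are therefore equalities. Then $\varepsilon B\varepsilon\subseteq B^0$, and so $eBe\subseteq B^{\le0}$.

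Let $u\in R_i$. By Lemma~\ref{hodge} it is the restriction of $\theta(b)$ for some $b\in eBe$. We define $\tau(u)$ as the restriction of $b^0\in\varepsilon B^0\varepsilon$. The required identity follows from \eqref{intertwine} and the formula for $\tilde\kappa$. Uniqueness and the remaining claims follow because $\kappa$ is $p^{-1}$-linear and maps $\omega_K\otimes\overline P_i$ onto $\omega_K\otimes\overline P_{i+1}$.
\end{proof}

\begin{theorem}\label{complement}
Let $N\subseteq P\subseteq M$ be pure subsequences. Then there is a pure subsequence $N'$ with $P_i=N_i\oplus N'_i$ for $i\gg0$. If $\CE$, $N$ and $P$ have period $m$, then $N'$ can be chosen with period $m$.
\end{theorem}

\begin{proof}
Let $\Gamma_i\subseteq R_i$ be the set of projectors onto $\overline N_i$. For $i\gg0$ it is non-empty, by Lemma~\ref{conjugate} applied to $N$. It is an affine space under the $k$-vector space $\Gamma_i'$ of those elements of $R_i$ that kill $\overline N_i$ and have image in $\overline N_i$. As $N$ and $P$ are pure, $\tau$ maps $\Gamma_i$ to $\Gamma_{i+1}$ and $\Gamma'_i$ to $\Gamma'_{i+1}$. Choose $u_{i_0}\in\Gamma_{i_0}$ for a large $i_0$, and put $u_{i+1}=\tau(u_i)$.

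In the periodic case, $\tau^m$ is a $p^{-m}$-linear endomorphism of $\Gamma'_{i_0}$. This space is the direct sum of a part on which $\tau^m$ is nilpotent and a part with a basis of fixed vectors. So $\id-\tau^m$ is surjective on it. Hence $\tau^m$ has a fixed point in $\Gamma_{i_0}$, and we take this point as $u_{i_0}$.

Let $N'$ be the pure subsequence generated by $P_{i_0}\cap\ker u_{i_0}$. By Proposition~\ref{tau}, the generic stalk of $N'_i$ is $\ker u_i$ for all $i\ge i_0$. Since $M_i$ is torsion-free, the sum $N_i+N'_i$ is direct, and its saturation contains $P_i$. Proposition~\ref{transfer}(c), applied to the pure subsequence $N\oplus N'$, gives for $i\gg0$
\[
 P_{i+1}=\kappa(P_i)\subseteq\kappa\bigl((N_i\oplus N_i')^{\mathrm{sat}}\bigr)=N_{i+1}\oplus N'_{i+1}.
\]
So $P_i=N_i\oplus N'_i$ and $N'_i=P_i\cap\ker u_i$ for $i\gg0$. In the periodic case the last expression is periodic.
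\end{proof}

\section{The decomposition theorem}

\subsection{Cartier crystals and $\SD$-modules}

We first recall how Cartier sequences describe $\SD$-modules; compare \cite{Haa}. On a smooth variety, $\SD$ is the union of the rings $\SD_i=\underline{\End}(F^i_*\CO)$. The functor $F^{i\flat}=\SHom(F^i_*\CO,-)$ is a Morita equivalence from $\CO$-modules to right $\SD_i$-modules. For a Cartier sequence $M$, the adjoints of $\kappa$ define the right $\SD$-module
\[
 \BD(M)=\varinjlim_iF^{i\flat}M_i .
\]
The functor $\BD$ is exact. For $D=\emptyset$, the module $\BD(J(\CE))=\omega_X\otimes\CE_0$ is the right $\SD$-module associated with $\CE$.

Let $f\colon X\to Y$ be a morphism of smooth varieties. Then $f^*\SD_{Y,i}=F^i_*\CO_X\otimes_{\CO_Y}(F^i_*\CO_Y)^\vee$ is locally projective over $\SD_{X,i}$, and $F^{i\flat}M_i\otimes_{\SD_{X,i}}F^i_*\CO_X=M_i$. Using the projection formula and passing to the limit, we obtain
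\begin{equation}\label{Dimage}
 \CH^jf_+\BD(M)=\BD(R^jf_*M).
\end{equation}

\begin{theorem}\label{main}
For every family there is a constant $C$ such that the following hold for every $C$-admissible bundle $\CE=h^*\CV$.
\begin{enumerate}
\item[(a)] Suppose that $\CV$ comes from a local system as in Example~\ref{localsystem}, with period $m$. Then $\mathcal K_X=Rf_*\bigoplus_{i\in\ZZ/m}J(\CE)_i$ is a direct sum of shifts of simple Cartier crystals.
\item[(b)] Suppose that $D$ and $D_W$ are empty and that $Y$ is smooth. Then $\mathcal K_X=f_+\BD(J(\CE))$ is a finite direct sum of shifts of simple $\SD_Y$-modules.
\end{enumerate}
In both cases the support of each summand is the image of a connected component of $X$.
\end{theorem}

\begin{proof}
We make the reductions of Section~\ref{setting}, applied to $X\to f(X)$. We first show that $\CH^0(\mathcal K_X)$ is semisimple and that all its simple summands have support $f(X)$.

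In case (a), $\CH^0(\mathcal K_X)$ is the crystal of $\bigoplus_{i\in\ZZ/m}M_i$. The field $\FF_q$ acts on this Cartier module, through $\iota_i$ on $M_i$. The submodules that are stable under $\FF_q$ are the graded ones. Both the whole crystal and its socle are stable under $\FF_q$. By Theorem~\ref{known}(a), they correspond to pure periodic subsequences $P\supseteq N$. By Theorem~\ref{complement}, the socle has a complement. This complement has finite length and no simple subobject, so it is zero. Each simple summand is represented by a non-zero torsion-free sheaf on $f(X)$ with surjective $\kappa$. Its support is therefore $f(X)$.

In case (b), $\CH^0(\mathcal K_X)=\BD(M)$ by \eqref{Dimage}. Let $N\subseteq P$ be pure with $\BD(N)\ne\BD(P)$. Then Theorem~\ref{complement} shows that $N_i$ has smaller rank than $P_i$ for $i\gg0$. The ranks of the $M_i$ are bounded by Corollary~\ref{degeneration}. So chains of submodules of the form $\BD(N)$, with $N$ pure, have bounded length.

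Now take any quasi-coherent submodule of $\BD(M)$. By Morita equivalence, its preimage in $F^{i\flat}M_i$ is $F^{i\flat}N_i$ for some $N_i\subseteq M_i$. The submodule is the increasing union of the modules attached to the pure subsequences generated by the $N_i$. This union stabilizes, so every submodule comes from a pure subsequence. Theorem~\ref{complement} then shows that $\BD(M)$ is semisimple of finite length. If $N$ is pure and $N_i\ne0$ for $i\gg0$, then all transition maps of $\BD(N)$ between large indices are non-zero at the generic point of $f(X)$. As the $N_i$ are coherent, $\BD(N)$ has support $f(X)$.

It remains to split $\mathcal K_X$. We use induction on $n=\dim X$, following Koll\'ar's use of hyperplane sections (\cite{Kol}). The case $n=0$ is trivial. After modifying $S$, choose a smooth relatively very ample divisor $X'\subseteq X$ such that $X'+D$ has relative simple normal crossings. If $d=0$, we also require that $f$ is generically finite on every component of $X'$. The Cartier operator commutes with residues, so we have an exact sequence of Cartier sequences
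\[
 0\longrightarrow J(\CE)\longrightarrow J(\CE)(X')\longrightarrow J(\CE|_{X'})\longrightarrow0 .
\]
On the middle term, $\kappa^e$ factors through $F^e_*(J(\CE)_i(p^eX'))$. By Serre vanishing, $\kappa^e$ therefore kills $R^jf_*(J(\CE)_i(X'))$ for $j>0$, fixed $i$ and $e\gg0$. The associated crystals and $\SD$-modules vanish. So the connecting morphism
\[
 \gamma\colon\mathcal K_{X'}[-1]\longrightarrow\mathcal K_X
\]
is surjective on $\CH^j$ for all $j\ge1$.

By the induction hypothesis for $h|_{X'}$ and $f|_{X'}$, the source of $\gamma$ is a sum of shifted simple objects, after enlarging $C$. Hence for $j\ge1$ the object $\CH^j(\mathcal K_X)$ is semisimple and $\CH^j(\gamma)$ has a section. Composing this section with $\gamma$ gives a morphism $\CH^j(\mathcal K_X)[-j]\to\mathcal K_X$ that is the identity on $\CH^j$. Together with the canonical map $\CH^0(\mathcal K_X)\to\mathcal K_X$, these morphisms give an isomorphism
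\[
 \bigoplus_j\CH^j(\mathcal K_X)[-j]\xrightarrow{\ \sim\ }\mathcal K_X .
\]

For $j\ge1$, each simple summand of $\CH^j(\mathcal K_X)$ has as its support the image of a component of $X'$. If $d>0$, this image is $f(X)$. Indeed, either $f(X)$ is a point, or $X'$ is connected and meets every fibre. If $d=0$, this image has dimension $n-1$. But then $R^jf_*$ is supported in dimension at most $n-2$, so there are no such summands.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $X$ has geometrically connected fibres and that $E$ is simple. By Example~\ref{stratified}, $E$ is $C$-admissible for $h=\id$ whenever $p>C$. Now apply Theorem~\ref{main}(b).
\end{proof}

\subsection{Perverse sheaves}

\begin{proof}[Proof of Theorem A]
We may assume that $X$ has geometrically connected fibres and that $L$ is simple. Let $\CE$ be the bundle of Example~\ref{localsystem}, and let $\mathcal J$ be the Cartier crystal $\bigoplus_{i\in\ZZ/m}J(\CE)_i$. Its restriction to $X\setminus D$ is $\omega\otimes_{\FF_p}L^\vee$.

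By Theorem~\ref{main}(a) for the identity of $X$, the crystal $\mathcal J$ is semisimple and all its simple summands have support $X$. So $\Sol(\mathcal J)$ extends $L[n]$ and has no non-zero subobject or quotient supported on $D$. In other words, $\Sol(\mathcal J)=\IC(L)$. Theorem~\ref{known}(b) gives $Rf_*\IC(L)=\Sol(Rf_*\mathcal J)$. We conclude by Theorem~\ref{main}(a) for $f$.
\end{proof}

For a possibly singular variety $Y$, let $\IC_Y$ be the intermediate extension of the constant sheaf on its smooth locus.

\begin{corollary}\label{singular}
Let $g\colon Y\to Y'$ be a proper morphism of quasi-projective schemes over a scheme $S$ of finite type over $\ZZ$. At every geometric point $s$ of sufficiently large characteristic $p$, the complex $Rg_{s*}\IC_{Y_s}$ is a direct sum of shifts of simple perverse $\FF_p$-sheaves.
\end{corollary}

\begin{proof}
We use Noetherian induction on $S$ as before, and treat the irreducible components of the reduced geometric generic fibre of $Y$ separately. As $g$ is proper, it is the restriction over $Y'$ of a morphism of projective compactifications. So we may assume that $Y$ and $Y'$ are projective. Spread out a resolution $f\colon X\to Y$ of the geometric generic fibre. By Theorem~A, $Rf_*\FF_p[n]$ is a sum of shifted simple perverse sheaves with full support. Generically it equals $\FF_p[n]$, so it is $\IC_Y$. Now apply Theorem~A to $gf$.
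\end{proof}

\begin{corollary}\label{cycles}
In the situation of Theorem~A, suppose that $X_s$ is connected and $f_s$ is surjective. Let $v\colon U\to Y$ be a smooth dense open subset on which the sheaves $\CH^t=R^tf_*\IC(L)$ are locally constant. Then the maps
\[
 H^t(X,\IC(L))\longrightarrow H^0(U,\CH^t)\qquad\text{and}\qquad\CH^t\longrightarrow v_*v^*\CH^t
\]
are split surjective. If $Y$ is a smooth curve, the second map is an isomorphism.
\end{corollary}

\begin{proof}
Let $c=\dim Y$. All summands in Theorem~A have full support, so
\[
 Rf_*\IC(L)\cong\bigoplus_t\IC(v^*\CH^t)[-t-c].
\]
Let $i$ be the inclusion of $Y\setminus U$, and let $\mathcal G$ be a local system on $U$. The complex $i^!\IC(\mathcal G)$ lies in perverse degrees $\ge1$, hence in ordinary degrees $\ge2-c$. So $\IC(\mathcal G)$ lies in degrees $\ge-c$, with lowest cohomology sheaf $v_*\mathcal G$. This gives both splittings. On a curve we have $\IC(\mathcal G)=v_*\mathcal G[1]$.
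\end{proof}

For constant coefficients and a curve $Y$, this says that $H^t(X_y,\FF_p)$ is exactly the space of inertia invariants in the cohomology of the geometric generic fibre. It holds at every point $y$, including the singular fibres and those at which the $p$-rank drops.

We conclude by showing that the hypotheses of Theorem~A are needed.

\begin{example}\label{igusa}
Let $f\colon X\to\PP^1$ be the Legendre elliptic surface $y^2=x(x-1)(x-\lambda)$ in odd characteristic $p$. Let $t$ be a supersingular value of $\lambda$. The Hasse invariant has a simple zero at $t$ (\cite{Igu}). So $R^1f_*\FF_p$ has generic rank one, its local monodromy at $t$ has order $p-1$, and its stalk at $t$ is zero.

Pull the surface back along $\lambda=t+w^{p-1}$ and resolve its singularities. The local monodromy at $w=0$ becomes trivial, while the stalk remains zero. Near $w=0$, the sheaf $R^1f_*\FF_p[1]$ is thus $j_!\FF_p[1]$. This is a perverse cohomology sheaf of $Rf_*\FF_p$, and it is a non-split extension of $\FF_p[1]$ by a skyscraper sheaf. Hence $C$ cannot depend on the dimension and the rank alone.

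Alternatively, keep $X$ fixed. Let $\mathcal G$ be the Kummer sheaf of rank one on $\PP^1\setminus\{t,\infty\}$ whose local monodromy at $t$ is inverse to that of $R^1f_*\FF_p$, and put $L=f^*\mathcal G$. Intermediate extension commutes with smooth pull-back (\cite{Sta}), so $\IC(L)$ vanishes along $f^{-1}(t)$. Near $t$, the perverse sheaf ${}^p\CH^0Rf_*\IC(L)$ is again $j_!\FF_p[1]$. Here the geometry varies in a fixed family, with parameter $t$, and $L$ is tame of rank one. Its exponent along $f^{-1}(t)$ is $1/(p-1)$ or $(p-2)/(p-1)$, which is congruent to $-1$ or $2$ modulo $p$. So non-resonance cannot be omitted, however large $p$ is.
\end{example}

\begin{thebibliography}{BauGR}

\bibitem[Bau]{Bau} J.~Baudin, \emph{Duality between Cartier crystals and perverse $\FF_p$-sheaves, and application to generic vanishing}, arXiv:2306.05378.

\bibitem[BauGR]{BauGR} J.~Baudin, \emph{A Grauert--Riemenschneider vanishing theorem for Witt canonical sheaves}, arXiv:2506.14647.

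\bibitem[BBK]{BBK} J.~Baudin, F.~Bernasconi and T.~Kawakami, \emph{The Frobenius-stable version of the Grauert--Riemenschneider vanishing theorem fails}, arXiv:2312.13456.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BB]{BB} M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. 661 (2011).

\bibitem[CHT]{CHT} A.~Cadoret, C.-Y.~Hui and A.~Tamagawa, \emph{Geometric monodromy -- semisimplicity and maximality}, Ann. of Math. 186 (2017).

\bibitem[DAd]{DAd} M.~D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. 198 (2023).

\bibitem[Del]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DI]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987).

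\bibitem[Dri]{Dri} V.~Drinfeld, \emph{On a conjecture of Kashiwara}, Math. Res. Lett. 8 (2001).

\bibitem[EK]{EK} M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque 293 (2004).

\bibitem[EM]{EM} H.~Esnault and V.~Mehta, \emph{Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles}, Invent. Math. 181 (2010).

\bibitem[Fal]{Fal} G.~Faltings, \emph{Crystalline cohomology and $p$-adic Galois representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[Gab]{Gab} O.~Gabber, \emph{Notes on some $t$-structures}, in: Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[Gie]{Gie} D.~Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa 2 (1975).

\bibitem[Haa]{Haa} B.~Haastert, \emph{On direct and inverse images of $\SD$-modules in prime characteristic}, Manuscripta Math. 62 (1988).

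\bibitem[Har]{Har} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998).

\bibitem[Igu]{Igu} J.~Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. USA 44 (1958).

\bibitem[Kee]{Kee} D.~Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. 130 (2008).

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann. of Math. 124 (1986).

\bibitem[MS]{MS} V.~Mehta and V.~Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. 1 (1997).

\bibitem[Moc]{Moc} T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules I, II}, Mem. Amer. Math. Soc. 185 (2007).

\bibitem[OV]{OV} A.~Ogus and V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007).

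\bibitem[Sab]{Sab} C.~Sabbah, \emph{Polarizable twistor $\SD$-modules}, Ast\'erisque 300 (2005).

\bibitem[Sat]{Sat} M.~Satriano, \emph{de Rham theory for tame stacks and schemes with linearly reductive singularities}, arXiv:0911.2056.

\bibitem[Sch]{Sch} T.~Schedlmeier, \emph{Cartier crystals and perverse constructible \'etale $p$-torsion sheaves}, arXiv:1603.07696.

\bibitem[Schw]{Schw} K.~Schwede, \emph{A canonical linear system associated to adjoint divisors in characteristic $p>0$}, J. Reine Angew. Math. 696 (2014).

\bibitem[St\"a]{Sta} A.~St\"abler, \emph{Intermediate extensions of perverse constructible $\FF_p$-sheaves commute with smooth pullbacks}, arXiv:1612.03830.

\bibitem[Tsu]{Tsu} N.~Tsuzuki, \emph{Minimal slope conjecture of $F$-isocrystals}, Invent. Math. 231 (2023).

\end{thebibliography}
\end{document}
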